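# Polar Varieties, Heights and Hyperbolic Area: Real Equation Solving at a Cost Linear in the Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a smooth compact real hypersurface be given by a regular equation $f\in\mathbb Z[X_1,\dots,X_n]$ of degree $d$ and logarithmic height $h$, encoded by a straight-line program of length $L$. Bank, Giusti, Heintz and Mbakop showed that a point of each connected component can be found at a cost polynomial in the maximal degree $\delta$ of the polar varieties of $f$. Later work made the dependence on $\delta$ quadratic.

We give a probabilistic algorithm using $L(ndh)^{O(1)}\delta$ arithmetic operations and comparisons. The exponent of $\delta$ is optimal. The bound holds for every input and contains no condition number. More generally, we solve any reduced regular sequence at a cost linear in the sum of its geometric degree and its height.

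The algorithm follows algebraic curves by analytic continuation. Its cost is the integral of a logarithmic condition number against the hyperbolic area of the curve, and we bound this integral by means of the product formula.

## 1. Introduction

Consider the problem of finding a point in every connected component of a compact smooth hypersurface $\{f=0\}\subset\mathbb R^n$. In [1], Bank, Giusti, Heintz and Mbakop solved it with $(nd\delta L)^{O(1)}$ arithmetic operations, where $\delta<d^n$ is the maximal degree of the polar varieties of $f$. They relied on the elimination method of [8], [9], whose cost depends on the degrees of the varieties actually met, rather than on the Bézout number. The approach has since been extended to more general varieties (see e.g. [2], [3], [18]).

These results leave open the true dependence of the cost on $\delta$. The Kronecker solver [10] is quadratic in the degree, up to logarithmic factors. To our knowledge this is the best published bound in terms of the geometric degree. For generic dense systems, the algorithms of [13] are likewise nearly quadratic in the number of solutions. The reason is that these methods write down a curve of degree $\delta$ through a plane projection, which has about $\delta^2$ coefficients.

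Numerical continuation avoids this data structure, but its cost is governed by condition numbers [19]. It is linear in the Bézout number *on average* over random systems [4] (see also [16]). Systems with $\delta\ll d^n$ are far from random. Many paths end at singular points or at infinity, and such a path may have to be followed to a precision of about $\delta$ digits before it can be told apart from one that ends on a tiny real oval.

We show that the dependence on $\delta$ is linear, even in the worst case. Our first result concerns complex solving.

*A reduced regular sequence of $n$ integer polynomials of degree $d$ and height $h$, given by a straight-line program of length $L$, can be solved with $L(ndh)^{O(1)}(\delta+\eta)$ operations. Here $\delta$ and $\eta$ bound the degrees and the heights of the intermediate varieties.*

In general $\eta$ may be exponentially larger than $\delta$. We prove that this cannot happen for generic polar varieties, and obtain our main result.

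*A point in each connected component of a smooth compact real hypersurface can be found with $L(ndh)^{O(1)}\delta$ operations. The same holds for the compact components of an arbitrary real algebraic set $\{f=0\}$, with $\delta$ the maximal degree of the relative polar varieties of $f$.*

As in [1], arithmetic operations and comparisons in $\mathbb Q$ have unit cost. Our machine also has indirect addressing and random bits, but no rounding instruction. The setting differs from that of [1] in three respects:

- The algorithms are of Monte Carlo type.
- The cost depends polynomially on $h$, whereas the operation counts of [1] and [10] are independent of $h$.
- Points are returned as rational approximations, fine enough for exact sign determination, instead of through a univariate parametrization.

No linear bound is claimed for the bit complexity.

Several ingredients are known. Introducing one equation at a time through a product of linear forms is the regeneration method [11]. Crossing a neighbourhood of a branch point by interpolation on a loop goes back to the endgame of [17]. Our height estimate is in the spirit of Zhang's inequality between height and essential minimum [20]. The new ingredients are the distribution estimate of Theorem 6 and a continuation scheme whose total cost it controls.

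## 2. Polar Varieties and Heights

Throughout, $n,d,h\ge2$. We write $A\lesssim B$ if $A\le(ndh)^cB$ for an absolute constant $c$. A positive quantity is called *moderate* if its logarithm is $\lesssim1$. Thus $d^n$ is moderate, and logarithms of moderate quantities are absorbed by $\lesssim$.

The height of an integer polynomial is the logarithm of its largest coefficient in absolute value. The height $h(V)$ of an equidimensional effective cycle $V$ of $\mathbb P^n$ defined over $\mathbb Q$ is the height of its primitive Chow form. Affine varieties are replaced by their projective closures. For an algebraic point $z$, let $h(z)$ be its absolute logarithmic Weil height.

We use the arithmetic Bézout inequality in the following weak form (see [7], [15]). If an integer form $G$ of degree $D$ and height $H$ vanishes on no component of $V$, then
$$h(V\cdot G)\le D\,h(V)+(H+cn^2D)\deg V. \tag{1}$$
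For a zero-dimensional cycle $Z=\sum m_zz$ one has
$$\sum m_z\,h(z)\le h(Z)+cn\deg Z. \tag{2}$$
We also use three classical facts (see [5]).

- *Gelfond's inequality.* An integer divisor of a nonzero polynomial of height $H$ in $N$ variables, with partial degrees at most $M$, has height at most $H+NM$.
- *Siegel's lemma.* A homogeneous linear system in $\nu$ unknowns, of rank at most $\nu/2$, with integer coefficients bounded by $A\ge1$, has a nonzero integer solution bounded by $\nu A$.
- *Liouville's inequality.* A nonzero algebraic number of degree $D$ and height $H$ has absolute value at least $e^{-DH}$.

In particular, all varieties below have moderate degree and height. A moderate number of digits therefore suffices to decide whether two of the algebraic points that we compute coincide, whether one is real, or whether one annihilates an input polynomial.

Each genericity condition below fails only on a hypersurface of moderate degree, by standard effective elimination (cf. [10], [12]). *Generic* parameters are accordingly chosen as random integers of moderate size.

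**Definition 1.** Let $W$ be either $\mathbb C^n$ or a hypersurface given by a square-free polynomial $f$, and put $m=\dim W$. Let $g=(g_1,\dots,g_n)$. Suppose that $f$ and the $g_j$ are integer polynomials of degree at most $d$ and height at most $h$. For an $n\times n$ matrix $a$ with rows $a_1,\dots,a_n$ and $0\le i\le m$, let $W_i(a)$ be the Zariski closure of
$$\{x\in W\mid g(x)\ne0,\ a_1\cdot g(x)=\dots=a_i\cdot g(x)=0\}.$$
Let $\delta_i$ be its degree for generic $a$, and put $\delta(W,g)=\max_i\delta_i$.

For $W=\{f=0\}$ and $g=\nabla f$ these are the polar varieties of [1]. For $W=\mathbb C^n$ and $g=\nabla f$ they are the relative polar varieties of $f$.

**Remark 2.** Let $a$ be generic. By Bertini's theorem, $W_i(a)$ is empty or equidimensional of dimension $m-i$, and its equations meet transversally at the smooth points of $W$ where $g\ne0$. No component of $W_i(a)$ lies in a prescribed subvariety of $W$ of dimension less than $m$, nor in $\{a_j\cdot g=0\}$ for $j>i$.

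Iterating (1) bounds $h(W_i(a))$ only in terms of $d^i$. In fact the height is small whenever the degrees are.

**Theorem 3.** *For a generic integer matrix $a$ with moderate entries, $h(W_i(a))\lesssim\delta(W,g)$ for all $i$.*

**Proof.** Put $\delta=\delta(W,g)$ and $k=m-i$, and assume $\delta_i>0$. Discard the components of $W$ that do not contribute to $W_i(a)$ for generic $a$. What remains is defined over $\mathbb Q$, and its equation has height $\lesssim1$ by Gelfond's inequality.

Consider the tuples $(a_1,\dots,a_i,u_0,\dots,u_k)$, with $u_l\in\mathbb C^{n+1}$, for which there is an $x\in W$ satisfying
$$g(x)\neq0,\qquad a_j\cdot g(x)=0\quad(1\le j\le i),\qquad u_l\cdot(1,x)=0\quad(0\le l\le k).$$
Let $Y\subset\mathbb C^N$ be the closure of this set, where $N=in+(k+1)(n+1)$. Over each component of $W$ the incidence variety is irreducible. For generic $a$, the fibre of its image is dense in the Chow hypersurface of the corresponding part of $W_i(a)$. Hence $Y$ is a hypersurface.

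The reduced equation $R_0$ of $Y$ has all its partial degrees at most $\delta$. Indeed, let one entry vary and fix the others generically. If the entry belongs to $u_l$, the remaining equations leave $\delta_i$ points $x$. If it belongs to $a_j$, they leave at most $\delta_{i-1}$. Each such point accounts for at most one value of the entry, since a generic line parallel to an axis is not contained in $Y$.

Let $M=2N\delta$. The polynomials with partial degrees less than $M$ form a space of dimension $M^N$. Among them, the multiples of $R_0$ form a subspace of dimension at least $(M-\delta)^N\ge M^N/2$.

We express vanishing on $Y$ by linear equations with small coefficients. Introduce new vectors of variables $v,b_1,\dots,b_i$ and substitute
$$a_j=(v\cdot g(x))\,b_j-(b_j\cdot g(x))\,v,\qquad u_{l0}=-u_{l1}x_1-\dots-u_{ln}x_n.$$
For $g(x)\ne0$ this parametrizes all tuples incident to $x$. So a polynomial vanishes on $Y$ exactly when the result is zero (if $W=\mathbb C^n$) or divisible by the equation of $W$.

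In the second case, a substitution $x_j\mapsto x_j+c_jx_n$ with integers $0\le c_j\le d$ makes the leading coefficient of that equation in $x_n$ constant. Divisibility then means that a pseudo-remainder vanishes. The substitutions and the pseudo-division involve $\lesssim M$ multiplications by polynomials of height $\lesssim1$. We thus get linear equations of height $\lesssim\delta$ and of rank at most $M^N/2$.

By Siegel's lemma, some nonzero integer polynomial $R$ of height $\lesssim\delta$, with partial degrees less than $M$, vanishes on $Y$. For generic $a$ the polynomial $R(a,\cdot)$ is nonzero, has height $\lesssim\delta$, and is divisible by the square-free Chow form of $W_i(a)$. Gelfond's inequality finishes the proof. $\square$

## 3. Conditioning along a Curve

Let $F=(F_1,\dots,F_{n-1})$, $P$ and $Q$ be nonconstant integer forms in $x_0,\dots,x_n$, of degree at most $d$ and height $\lesssim1$, with $\deg P=\deg Q$. The case of $\mathbb P^1$, where $F$ is empty, is allowed. Let $C\subset\{F=0\}$ be a reduced projective curve defined over $\mathbb Q$, of degree $\delta$ and height $\eta$. We suppose that:

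- *$P$ and $Q$ have no common zero on $C$;*
- *every point of $C\cap\{Q=0\}$ is a nondegenerate zero of $(F,Q)$.*

Let $J$ be the Jacobian determinant of the $n+1$ forms $F,P,Q$. By Euler's identity, $J\ne0$ on $C\cap\{Q=0\}$. Thus $J$ vanishes on no component of $C$, and $C$ is a union of components of $\{F=0\}$.

We leave aside the trivial case where all the forms are linear, so that $\deg J\ge1$. After a generic change of coordinates, $x_0$ and $JPQx_1\cdots x_n$ have no common zero on $C$. This change alters $\eta$ by $\lesssim\delta$. Consider the *basic functions*
$$x_1/x_0,\ \dots,\ x_n/x_0,\qquad J/x_0^{\deg J},\qquad \rho=P/Q.$$
Each is a quotient $A/B$ of forms without common zeros on $C$, and is therefore nonconstant on every component.

**Definition 4.** Let $\widetilde C$ be the normalization of $C$. Let $X\subset\widetilde C$ be the set where no basic function takes any of the values $0,1,\infty$. Let $\mu$ be the area measure of the complete hyperbolic metric of curvature $-1$ on $X$. For $z\in X$ put
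$$U(z)=4+\max_u\big|\log|u(z)|\big|,$$
where $u$ runs over the basic functions.

The function $U$ is our logarithmic condition number. On $X$ we have $J\ne0$, so $C$ is smooth there and $\rho$ has no critical points.

**Lemma 5.** *Let $u$ be a basic function. Let $E$ be the set of $\xi\in\widetilde C$ with $u(\xi)\ne0,\infty$ that lie outside $X$ or are critical for $u$. Put $e_\xi=1+\operatorname{ord}_\xi du$. Then*
$$\sum_{\xi\in E}e_\xi\lesssim\delta,\qquad\sum_{\xi\in E}e_\xi\big|\log|u(\xi)|\big|\lesssim\delta+\eta.$$

**Proof.** Write $u=A/B$, and let $G_u$ be the Jacobian determinant of $(F,A,B)$. In any standard affine chart, Euler's identity gives
$$G_u=\pm(\deg B)B^2\det(DF,\nabla u)\quad\text{on }C.$$
Let $G$ be the product of $G_u$ and of the forms $A'B'(A'-B')$ for all basic functions $A'/B'$. It has degree and height $\lesssim1$. It vanishes on no component of $C$, and it vanishes at every $\xi\in E$.

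Parametrize the branch $\xi$ as $x(w)$, and let $\nu$ be its multiplicity. Then $x'(w)=\gamma(w)M(x(w))$, where $M$ is the vector of signed maximal minors of $DF$ and $\gamma$ is meromorphic. Since $x'$ has order $\nu-1$, the order of $\gamma$ is at most $\nu-1$. Moreover, $du/dw=\pm\gamma\det(DF,\nabla u)$. A form vanishing at $x(0)$ has order at least $\nu$ at $\xi$. Hence
$$e_\xi\le\nu+\operatorname{ord}_\xi G_u\le2\operatorname{ord}_\xi G.$$
Summing over $\xi$ gives the first assertion.

The cycle $C\cdot G=\sum m_zz$ is defined over $\mathbb Q$. By the product formula, the mean of $|\log|u||$ over the Galois orbit of a point $z$ with $u(z)\ne0,\infty$ is at most $2h(u(z))\lesssim1+h(z)$. So the second sum is $\lesssim\sum m_z(1+h(z))$, which is $\lesssim\delta+\eta$ by (1) and (2). $\square$

**Theorem 6.** *For every $t\ge1$ one has $\mu\{U\ge t\}\lesssim(\delta+\eta)/t$.*

**Proof.** The form $d\rho/\rho$ has no zeros or poles in $X$. By the Gauss–Bonnet formula and Lemma 5,
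$$\mu(X)=2\pi\sum_{\xi\notin X}\big(1+\operatorname{ord}_\xi(d\rho/\rho)\big)\lesssim\delta.$$
This settles bounded $t$. It remains to prove $\mu\{|u|\le e^{-2t}\}\lesssim(\delta+\eta)/t$ when $u$ is a basic function or its inverse. Lemma 5 applies to both. We may assume that the level $|u|=e^{-t}$ misses $E$.

In a local coordinate $w$, let $\lambda|dw|$ be the hyperbolic metric of $X$. On $\Omega=\{|u|<e^{-t}\}$ we compare it with the pull-back of the hyperbolic metric of a punctured disc,
$$\lambda_0|dw|=\frac{|du|}{|u|\,(\log(1/|u|)-t)}.$$
For this second metric, the area of $\{|u|\le e^{-2t}\}$ is $2\pi(\deg u)/t\lesssim\delta/t$.

Put $v=\max(0,\log(\lambda/\lambda_0))$ on $\Omega$, and $v=0$ elsewhere. Since $\lambda_0\to\infty$ at the boundary of $\Omega$, the function $v$ vanishes near that boundary. Away from $E$ and the zeros of $u$ we have $\Delta\log(\lambda/\lambda_0)=\lambda^2-\lambda_0^2$. So $v$ is subharmonic there, and $\Delta v\ge(\lambda^2-\lambda_0^2)^+$ on $\Omega$.

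At each excluded point, the Schwarz–Pick lemma gives $\lambda\le1/(|w|\log(c/|w|))$. Consequently $v$ is bounded near the zeros of $u$, and
$$v\le e_\xi\log(1/|w|)+O(1)\quad\text{near }\xi\in E\cap\Omega.$$
The circular means of $v$ are convex in $\log(1/|w|)$, so their slopes are at most $0$ and $e_\xi$, respectively. Green's formula on the compact surface $\widetilde C$ now gives
$$\int_\Omega(\lambda^2-\lambda_0^2)^+\le2\pi\sum_{\xi\in E\cap\Omega}e_\xi\le\frac{2\pi}t\sum_{\xi\in E}e_\xi\big|\log|u(\xi)|\big|.$$
Lemma 5 completes the proof. $\square$

We next relate $\mu$ to the length of a continuation step. For $z\in X$, let $r(z)$ be the largest radius for which there is a holomorphic map
$$\psi_z:\{|w|<r(z)\}\to X,\qquad\psi_z(0)=z,\qquad\rho(\psi_z(w))=\rho(z)e^w.$$
Clearly $|r(\psi_z(w))-r(z)|\le|w|$. Since $\rho\ne1$ on $X$,
$$r(z)\le\big|\log|\rho(z)|\big|+\pi\le U(z). \tag{3}$$

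Schottky's theorem, in Ahlfors' form [14], states that a holomorphic function $\varphi$ on the unit disc omitting $0$ and $1$ satisfies
$$\log|\varphi(w)|\le\frac{1+|w|}{1-|w|}\big(7+\log^+|\varphi(0)|\big).$$
Applied to the basic functions and their inverses, it gives
$$U(\psi_z(w))\le7U(z)\ \text{ for }|w|\le\tfrac12r(z),\qquad U(\psi_z(w))\ge\tfrac17U(z)\ \text{ for }|w|\le\tfrac13r(z). \tag{4}$$

From now on, $\lambda$ denotes the density of the hyperbolic metric with respect to the *flat metric* $|d\rho/\rho|$.

**Lemma 7.** *Let $A\ge2$. If $|\log|\rho(z)||\le A$ and $r(z)\ge1/A$, then $1/r(z)\le c\,\lambda(z)\log A$, with $c$ absolute.*

**Proof.** Let $\pi$ be a universal covering of the component of $z$ by the unit disc, with $\pi(0)=z$. Put $\varphi=\log(\rho\circ\pi/\rho(z))$. Then $\varphi'$ has no zeros and $|\varphi'(0)|=2/\lambda(z)$. The Schwarz–Pick lemma for $\psi_z$ gives $|\varphi'(0)|\ge r(z)\ge1/A$.

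By Schottky's theorem, $\operatorname{Re}\varphi=O(A)$ on $|w|\le3/4$. Hence $|\varphi'|<c_1A$ on $|w|\le1/2$. There $\log(c_1A/|\varphi'|)$ is a positive harmonic function whose value at $0$ is $O(\log A)$. By the Borel–Carathéodory inequality,
$$|\varphi'(w)/\varphi'(0)-1|\le1/2\quad\text{for }|w|\le c_2/\log A.$$
On this disc $\varphi$ is injective, and its image contains the disc of radius $c_2/(\lambda(z)\log A)$ about $0$. On the latter, $\pi\circ\varphi^{-1}$ provides $\psi_z$. $\square$

## 4. Algorithms and Complexity

We keep the notation of Section 3 and work in the chart $x_0=1$. In the unknowns $y=(x_1,\dots,x_{n+1})$, put
$$H(y,\tau)=\big(F,\ P-\tau Q,\ x_{n+1}J-1\big).$$
A point $z\in X$ is identified with the zero $(z,1/J(z))$ of $H(\cdot,\rho(z))$.

**Lemma 8.** *There is $\kappa\lesssim1$ with the following property. Suppose that $T\ge1$, that $|y|,|\tau|\le e^T$, and that $|H(y,\tau)|\le e^{-4\kappa T}$. Then Newton's iteration from $y$ converges quadratically to a nondegenerate zero of $H(\cdot,\tau)$. This zero lies within $2e^{-3\kappa T}$ of $y$, and it is the only zero at distance less than $e^{-2\kappa T}$.*

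**Proof.** The last equation gives $|J|\ge e^{-T}/2$. By Euler's identity, $J$ equals $\pm(\deg Q)\,Q\det D_x(F,P-\tau Q)$ plus a combination of $F_1,\dots,F_{n-1},P-\tau Q$. The coefficients of this combination have degree and height $\lesssim1$. We obtain a lower bound for
$$|\det D_yH|=|J\det D_x(F,P-\tau Q)|.$$
For a suitable $\kappa\lesssim1$, both $(D_yH)^{-1}$ at $y$ and the second derivative of $H$ near $y$ thus have norm at most $e^{\kappa T}$. The Newton–Kantorovich theorem applies. $\square$

The following lemma is the core of the algorithm.

**Lemma 9.** *Let $F,P,Q$ be given by a division-free straight-line program of length $L$, and let $p$ be moderate. Suppose that the points of $C\cap\{Q=0\}$ are given to a suitable moderate number of digits, independent of $p$. Then the points of $C\cap\{P=0\}$, singular or not, can be computed to $p$ digits with $\lesssim L(\delta+\eta)$ operations. The probability of failure can be made the inverse of any moderate quantity.*

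**Proof.** We first describe the procedure as if exponentials and limits of Newton's iteration were computed exactly. Rounding is treated at the end.

*The ray.* Choose $\theta$ at random from a moderately fine grid. With high probability it differs by at least $r_0$ from the argument of every value $\rho(\xi)\in\mathbb C^*$ with $\xi\notin X$, where $1/r_0$ is moderate.

The lifts of the ray $\tau=e^{i\theta-s}$, $s\in\mathbb R$, then lie in $X$. We call them *sheets*. They run from the poles of $\rho$ to its zeros, and every zero is the end of a sheet. A *node of level $s$* is a point of a sheet above $e^{i\theta-s}$. Every node satisfies $r\ge r_0$.

It suffices to follow the sheets from level $-\Lambda$ to level $\Lambda$, for a moderate power of two $\Lambda$. Indeed, the poles are nondegenerate and of moderate degree and height. For $|\tau|\ge e^\Lambda$, Newton's iteration for $(F,Q-P/\tau)$, started at the poles, therefore gives the whole fibre of $\rho$.

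At the other end, consider $\prod_{\rho(z)=\tau}(S-x_j(z))$ as a polynomial in $S$. Its coefficients are rational functions of $\tau$ of degree at most $\delta$, regular at $0$. They have moderate height, by (1) at integer values of $\tau$ and rational interpolation. For a suitable moderate $\Lambda$ and $|\tau|\le e^{-\Lambda}$, its roots thus lie within $2^{-p}/(2d\delta)$ of its roots at $\tau=0$. By continuity, each coordinate moves by at most $2^{-p}$ along a sheet beyond level $\Lambda$.

From now on all nodes have levels in $[-\Lambda,\Lambda]$.

*Neighbourhoods of nodes.* Call a node $z$ *thin* if $\psi_z(2\pi im)=z$ for some integer $1\le m\le r(z)/100$. The least such $m$ is its *period*. Put
$$B_z=\psi_z\big(\{|w|<r(z)/1000\}\big),\qquad\omega(z)=\begin{cases}m/r(z)&\text{if $z$ is thin,}\\1&\text{otherwise.}\end{cases}$$
An equality $\psi_z(w)=\psi_z(w')$ forces $w-w'$ to be a period of $\psi_z$ lying in $2\pi i\mathbb Z$. So the flat area of $B_z$ is at least $c\,\omega(z)r(z)^2$. Lemma 7 and (4) give
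$$\omega(z)\lesssim\mu(B_z),\qquad\omega(z)U(z)\lesssim\int_{B_z}U\,d\mu. \tag{5}$$
By (3), $\omega(z)\ge1/(\Lambda+\pi)$. Since $U\ge U(z)/7$ on $B_z$, Theorem 6 shows that $U(z)\lesssim\Lambda(\delta+\eta)$. Thus $U$ is bounded on all the sets $B_z$ by one moderate number $U_{\max}$.

*Charts.* At a node $z$, fix an integer $T$ with $10U(z)\le T\le20U(z)$. A *size* is a power of two $\ell\le\min(\Lambda,T/10)$, possibly less than $1$. Put $\tau(w)=\rho(z)e^w$, and let $\kappa'\lesssim1$ be a sufficiently large integer. We use two kinds of approximation $\tilde y$.

- The *disc chart* of size $\ell$ is the Taylor polynomial $\sum_{k<K}b_kw^k$ of $\psi_z$, with $K=\kappa'T$. Its domain is $|w|\le8\ell$, and its norm is $\sum|b_k|(8\ell)^k$.
- Suppose that $z$ is known to return to itself after $m\le\ell$ turns of $\tau$ about $0$. The *annular chart* of size $\ell$ is the sum $\sum_{|k|\le K}b_ke^{kw/m}$ interpolating this loop at the points $w=2\pi imj/(2K+1)$, with $K=\lceil\kappa'mT/\ell\rceil$. Its domain is $|\operatorname{Re}w|\le\ell$, and its norm is $\sum|b_k|e^{|k|\ell/m}$.

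Both norms are submultiplicative and dominate the supremum on the domain. A chart is *accepted* if
$$\|\tilde y\|\le e^{0.9T},\qquad\|H(\tilde y,\tau)\|\le e^{-5\kappa T}.$$
In the disc case we test this with $\tau$ truncated at order $K$. The truncation error is at most $e^{2T}2^{1-K}$, which is negligible.

By Lemma 8, an accepted chart determines a holomorphic family of nondegenerate zeros of $H$ on its domain. The family passes through $z$, so it lies on $C$ by the identity theorem. Its values are obtained from those of $\tilde y$ by Newton's iteration.

We claim that a chart of either kind is accepted whenever $\ell\le r(z)/32$. In the disc case, (4) and Cauchy's estimate on $|w|=16\ell$ give
$$\|\psi_z\|\le2e^{7U(z)},\qquad\|\tilde y-\psi_z\|\le2^{1-K}e^{7U(z)}.$$
In the annular case, $\psi_z$ extends periodically to $|\operatorname{Re}w|\le2\ell$, where it is bounded by $e^{7U(z)}$. Its $k$-th Fourier coefficient is thus at most $e^{7U(z)-2|k|\ell/m}$. The interpolation error has norm at most twice that of the tail, whence
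$$\|\psi_z\|\le3e^{7U(z)},\qquad\|\tilde y-\psi_z\|\le4e^{7U(z)-K\ell/m}.$$
In both cases $H(\psi_z,\tau)=0$, and the claim follows from the choice of $\kappa'$.

Computing and testing a chart costs $\lesssim LK$, given the interpolation data in the annular case. Here we use Newton's iteration on power series, fast interpolation and fast multiplication. To obtain $H(\tilde y,\tau)$, we run a straight-line program for $H$ modulo $w^N$, or modulo $v^N-1$ with $v=e^{w/m}$, for a large enough $N\lesssim K$.

*Steps.* We keep a queue of nodes, without repetitions. A node may carry a *tag*. The tag records the least number $m$ of turns after which the node returns to itself, together with an earlier chart from which the loop can be evaluated. Initially the queue consists of the nodes of level $-\Lambda$. They are tagged with $m=1$, and their loops are obtained from the poles.

While the queue contains a node of level less than $\Lambda$, take a node $z$ of least level $s$, giving priority to tagged nodes. Then proceed as follows.

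1. If $z$ is tagged, try the annular charts of sizes $\ell\ge m$ in decreasing order. If none is accepted, or if $z$ is untagged, try the disc charts in decreasing order. Stop at the first accepted chart, and let $\ell$ be its size.
2. Let $s'$ be the least multiple of $\ell$ greater than $s$. Let $k$ range over the integers with $|k|\le\ell$ in the disc case, and with $0\le k<m$ in the annular case. Delete from the queue the nodes given by the chart at $w=2\pi ik$. Insert the nodes given at $w=s-s'+2\pi ik$.
3. If the chart is annular, or if the list of inserted nodes contains a repetition, then this list covers a full loop. In that case tag its first member.

Every deleted node is replaced by a later node of its sheet. So if the procedure stops, the queue is the whole fibre at level $\Lambda$.

By (3), the power of two in $(r(z)/64,r(z)/32]$ is a size. It follows that the size chosen in step 1 always satisfies
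$$\ell>r(z)/64. \tag{6}$$
For a disc chart this is the claim above. For an annular chart it follows from the claim if $m\le r(z)/64$, and from $\ell\ge m$ otherwise.

A node $z'$ inserted by this step corresponds to a parameter with $|w|<7\ell$. If $r(z')>100\ell$, then $z=\psi_{z'}(-w)$ and $r(z)>93\ell$, contrary to (6). Hence
$$r(z')\le100\ell,\quad\text{and the level of $z'$ is a multiple of }\ell. \tag{7}$$
The initial nodes satisfy (7) with $\ell=\Lambda$.

*The cost of one step.* Call a node *active* if a step is made at it. We show that this step costs $\lesssim L\,\omega(z)U(z)$.

The number of charts tried is $\lesssim1$. Evaluating an earlier chart of order $K_0$ at $2K+1$ points and refining the values costs $\lesssim L(K_0+K)$. We charge the term $K_0$ to the earlier step, which created at most one tag. Since always $K\lesssim T$ and $\ell\le T$, the bound holds if $z$ is not thin.

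Let $z$ be thin of period $m$. Its loop contains a tagged node. This is clear if $z$ is initial or comes from an annular chart. If it comes from a disc chart, that chart had size at least $m$ by (7), so a repetition was detected.

A node of the loop can be deleted only by a step at a node of the same loop. Hence the first active node of the loop is tagged. Every node of the loop has $r\ge r(z)-\pi m>64m$. So this first step accepts an annular chart and deletes the whole loop. It is therefore the step at $z$.

By (6), all the charts tried in this step have $K\lesssim mU(z)/r(z)$. The number $m$ of inserted nodes obeys the same bound, by (3). This proves the estimate.

*The total cost.* The sets $B_z$ of distinct active nodes are disjoint. Indeed, suppose that $B_z$ meets $B_{z'}$, with $r(z')\le r(z)=r$. Then $z'=\psi_z(w)$ with $|w|<r/500$, and $r(z')\ge r/2$. By (7), both levels are multiples of a power of two that is at least $r/200$. They differ by less than $r/500$, so they are equal.

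Thus $w=2\pi ik$ with $|k|<r/3000$. By (6), whichever of the two nodes is treated first deletes the other, a contradiction.

By (5) there are consequently only finitely many active nodes. Their total cost is
$$\lesssim L\sum_z\int_{B_z}U\,d\mu\le L\int_{\{U\le U_{\max}\}}U\,d\mu\le L\int_0^{U_{\max}}\mu\{U\ge t\}\,dt.$$
By Theorem 6 this is $\lesssim L(\delta+\eta)\log U_{\max}\lesssim L(\delta+\eta)$.

*Rounding.* The quantities $T$, $K$ and $\Lambda$ have moderate a priori bounds. Hence each chart, and each tested norm, depends on its data with a Lipschitz constant whose logarithm is moderate. For Taylor coefficients this follows from Cauchy's estimates in the ball of Lemma 8. For interpolation it follows from Lagrange's formula. The acceptance thresholds leave slack on both sides, and by Lemma 8 distinct nodes of one level differ within a moderate number of digits. So a moderate working precision $p'$ suffices. Errors do not accumulate, because each node is refined afresh.

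In our model a Newton limit costs $\lesssim L\log p'$ operations. Exponentials and $\pi$ cost $(\log p')^{O(1)}$ operations, by the arithmetic-geometric mean [6] and repeated squaring. Finally, the nodes of a level are sorted coordinate by coordinate, grouping values that agree to the working tolerance. Removing repetitions and locating nodes then cost $\lesssim1$ operations per node. $\square$

The procedure uses only a priori bounds, so it needs no knowledge of $\delta$ or $\eta$. We can now state our first complexity result.

**Theorem 10.** *Let $F_1,\dots,F_n,G\in\mathbb Z[X_1,\dots,X_n]$ have degree at most $d$ and height at most $h$, and be given by a division-free straight-line program of length $L$. For $0\le i<n$, let $V_i$ be the Zariski closure of*
$$\{F_1=\dots=F_i=0,\ G\ne0\}.$$
*Suppose that the Jacobian of $F_1,\dots,F_i$ has rank $i$ on a dense subset of $V_i$, and that $F_n$ vanishes on no component of $V_{n-1}$. Put $\delta=\max\deg V_i$ and $\eta=\max h(V_i)$.*

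*There is a probabilistic algorithm which, given $p\ge2$, computes every point of $V_{n-1}\cap\{F_n=0\}$ to $p$ digits and determines which of them are real. With probability at least $9/10$, its answer is correct and it uses*
$$L\,(ndh\log p)^{O(1)}(\delta+\eta)$$
*operations.*

**Proof.** Enlarging $h$, we may assume that $p$ is moderate. Homogenize the input with a variable $X_0$, which gives a program of length $\lesssim L$. Choose generic homogeneous coordinates $x_0,\dots,x_n$, and put
$$C_i=\overline{V_i}\cap\{x_{i+2}=\dots=x_n=0\},\qquad Z_i=C_i\cap\{x_{i+1}=0\}.$$
Then $C_i$ is empty or a reduced curve in $\mathbb P^{i+1}$. Its degree is at most $\delta$, and its height is $\lesssim\delta+\eta$ by (1).

By genericity, $C_i$ misses $\{x_0=x_{i+1}=0\}$. Moreover, for $0\le j\le d$ the hyperplane $x_{i+1}=jx_0$ meets $C_i$ in nondegenerate points at which $X_0GF_{i+1}\ne0$.

The set $Z_0$ is a single known point. Suppose that $Z_i$ is known, and let $e=\deg F_{i+1}$. If $Z_i$ is empty or $e=0$, there are no solutions. Otherwise apply Lemma 9 with
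$$P=x_{i+1}-jx_0,\qquad Q=x_{i+1}\qquad(1\le j\le e).$$
This gives the zeros of $\prod_{j=1}^e(x_{i+1}-jx_0)$ on $C_i$. Apply the lemma once more, with this product as $Q$ and with $P=F_{i+1}$. We obtain $C_i\cap\{F_{i+1}=0\}$.

If $i+1<n$, the points of this set with $X_0G\ne0$ form $Z_{i+1}$. If $i+1=n$, the points with $X_0\ne0$ are the solutions. These conditions, as well as coincidence and reality of points, are decided by Liouville's inequality. Altogether Lemma 9 is called at most $n(d+1)$ times. $\square$

Combining Theorems 3 and 10 yields the main result.

**Theorem 11.** *Let $f\in\mathbb Z[X_1,\dots,X_n]$ be nonconstant, of degree at most $d$ and height at most $h$, and given by a division-free straight-line program of length $L$. Let $V=\{x\in\mathbb R^n\mid f(x)=0\}$. Define $\delta$ in either of the following ways.*

*(i) If $f$ is square-free and $\nabla f$ has no zero on $V$, let $\delta$ be the maximal degree of the generic polar varieties of $\{f=0\}$.*

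*(ii) For arbitrary $f$, let $\delta$ be the maximal degree of its generic relative polar varieties.*

*There is a probabilistic algorithm which, given $p\ge2$, computes to $p$ digits a finite subset of $V$ meeting every compact connected component of $V$. With probability at least $4/5$, its answer is correct and it uses*
$$L\,(ndh\log p)^{O(1)}\,\delta$$
*operations.*

**Proof.** Choose a generic integer matrix $a$, and put $G=a_n\cdot\nabla f$. Let $\phi$ be a nonzero real linear form vanishing on $a_1,\dots,a_{n-1}$. Consider the sequence
$$f,\ a_1\cdot\nabla f,\ \dots,\ a_{n-1}\cdot\nabla f\quad\text{in case (i)},$$
$$a_1\cdot\nabla f,\ \dots,\ a_{n-1}\cdot\nabla f,\ f\quad\text{in case (ii)}.$$
It has a straight-line program of length $\lesssim L$. By Remark 2 it satisfies the hypotheses of Theorem 10, and its intermediate varieties are the polar varieties in question. By Theorem 3 their heights are $\lesssim\delta$. Theorem 10 therefore finds the real solutions within the stated bound. All of them lie on $V$.

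Let $K$ be a compact component of $V$. In case (i), take a point of $K$ where $\phi$ is maximal. There $\nabla f$ is a nonzero multiple of the coefficient vector of $\phi$. So all $n$ equations hold, and $G\ne0$ because $a$ is invertible. This point is among those computed.

In case (ii), choose a compact neighbourhood $N$ of $K$ with $N\cap V=K$. For all small $\varepsilon\ne0$ of a suitable sign, $N\cap\{f=\varepsilon\}$ is a nonempty compact regular level set in the interior of $N$. By the preceding argument, a maximum of $\phi$ on it lies on the polar curve $V_{n-1}$. As $\varepsilon\to0$, these maxima accumulate at a point of $K\cap V_{n-1}$, which is among those computed. $\square$

**Remark 12.** In case (i) the computed points are nondegenerate zeros of the polar system, by Remark 2. For a suitable moderate $p$, the output thus consists of approximate zeros from which Newton's iteration converges quadratically. By Liouville's inequality, the exact sign of any integer polynomial of degree and height $\lesssim1$ at an output point can then be read off from its approximation.

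**Remark 13.** The exponent of $\delta$ cannot be lowered. Let $T_k$ be the $k$-th Chebyshev polynomial, and put
$$f=2\sum_{j=1}^nT_k(X_j)^2-1,\qquad d=2k.$$
This is a regular equation of a compact hypersurface with $(d/2)^n$ components. Here $\delta\le d^n$, while $L$ and $h$ are polynomial in $n$ and $d$. The output therefore has at least $\delta^{\,1-1/\log_2d}$ points, which excludes any bound of the form $(ndhL)^{O(1)}\delta^{1-\varepsilon}$ with $\varepsilon>0$.

## References

[1] B. Bank, M. Giusti, J. Heintz, G. M. Mbakop, Polar varieties, real equation solving and data-structures: the hypersurface case, *J. Complexity* 13 (1997).

[2] B. Bank, M. Giusti, J. Heintz, G. M. Mbakop, Polar varieties and efficient real elimination, *Math. Z.* 238 (2001).

[3] B. Bank, M. Giusti, J. Heintz, G. Lecerf, G. Matera, P. Solernó, Degeneracy loci and polynomial equation solving, *Found. Comput. Math.* 15 (2015).

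[4] C. Beltrán, L. M. Pardo, Fast linear homotopy to find approximate zeros of polynomial systems, *Found. Comput. Math.* 11 (2011).

[5] E. Bombieri, W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[6] R. P. Brent, Fast multiple-precision evaluation of elementary functions, *J. ACM* 23 (1976).

[7] C. D'Andrea, T. Krick, M. Sombra, Heights of varieties in multiprojective spaces and arithmetic Nullstellensätze, *Ann. Sci. Éc. Norm. Supér.* 46 (2013).

[8] M. Giusti, J. Heintz, K. Hägele, J. E. Morais, L. M. Pardo, J. L. Montaña, Lower bounds for diophantine approximations, *J. Pure Appl. Algebra* 117/118 (1997).

[9] M. Giusti, J. Heintz, J. E. Morais, J. Morgenstern, L. M. Pardo, Straight-line programs in geometric elimination theory, *J. Pure Appl. Algebra* 124 (1998).

[10] M. Giusti, G. Lecerf, B. Salvy, A Gröbner free alternative for polynomial system solving, *J. Complexity* 17 (2001).

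[11] J. D. Hauenstein, A. J. Sommese, C. W. Wampler, Regeneration homotopies for solving systems of polynomials, *Math. Comp.* 80 (2011).

[12] J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, *Theoret. Comput. Sci.* 24 (1983).

[13] J. van der Hoeven, G. Lecerf, On the complexity exponent of polynomial system solving, *Found. Comput. Math.* 21 (2021).

[14] L. V. Ahlfors, *Conformal Invariants*, McGraw-Hill, 1973, Chapter 1.

[15] T. Krick, L. M. Pardo, M. Sombra, Sharp estimates for the arithmetic Nullstellensatz, *Duke Math. J.* 109 (2001).

[16] P. Lairez, Rigid continuation paths I. Quasilinear average complexity for solving polynomial systems, *J. Amer. Math. Soc.* 33 (2020).

[17] A. P. Morgan, A. J. Sommese, C. W. Wampler, Computing singular solutions to nonlinear analytic systems, *Numer. Math.* 58 (1991).

[18] M. Safey El Din, É. Schost, Polar varieties and computation of one point in each connected component of a smooth real algebraic set, *Proc. ISSAC* 2003.

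[19] M. Shub, Complexity of Bézout's theorem VI: geodesics in the condition (number) metric, *Found. Comput. Math.* 9 (2009).

[20] S. Zhang, Positive line bundles on arithmetic varieties, *J. Amer. Math. Soc.* 8 (1995).
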